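\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Kro}{R^{\mathrm{Kro}}}

\theoremstyle{break}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
{\theorembodyfont{\rmfamily} \newtheorem{Exa}[Def]{Example}}
{\theorembodyfont{\rmfamily} \newtheorem{Constr}[Def]{Construction}}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\nopagebreak\hfill$\square$\par\medskip}

\title{How the involution on $S[\Omega M]$ depends on the bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Weiss and Williams study the automorphisms of a compact manifold $M$ through the $L$-theory and the algebraic $K$-theory of $S[\Omega M]$, see~\cite{WW}. The dualities which occur are twisted by a bundle over $M$, in the geometric applications by the normal bundle. Vogell~\cite{Vogell} defined the corresponding involutions on $A(M)$ for all spherical fibrations. Kro lifted them to the ring itself. For a vector bundle $\xi$, theorem~4.3.26 in~\cite{Kro} provides an orthogonal ring spectrum with a strict involution, equivalent as a ring to $S[\Omega M]$ and depending only on the stable class of $\xi$. His conjecture~4.3.27 says that only the underlying stable spherical fibration matters.

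The closest later work is that of Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle. In \S4.3 of~\cite{CDH} they construct homotopy coherent twisted involutions on spherical group rings directly from a spherical fibration. Thus existence up to coherent homotopy is known. Two tasks remain: to identify Kro's strict rings with rings of this kind, and to decide which fibrations give equivalent rings with involution. We know of no earlier treatment of either.

This paper shows that the involution depends on exactly the $2$-primary part $\xi_{(2)}$ of the spherical fibration. We give an explicit strict model $R(X,\xi)$ for any stable spherical fibration $\xi$ over any connected CW-complex $X$, and identify it with Kro's ring when the latter is defined. If $\xi_{(2)}=\xi'_{(2)}$, then $R(X,\xi)\simeq R(X,\xi')$. This is stronger than the conjecture. Conversely, $R(X,\xi)$ is equivalent to the untwisted ring only if $\xi_{(2)}=0$. Over a closed manifold, it is equivalent to the ring twisted by a multiple of the normal bundle only if $\xi$ agrees with that multiple at the prime $2$. For an arbitrary pair, $\xi_{(2)}=\xi'_{(2)}$ holds if and only if the two rings with involution are equivalent after every pullback. The main result, which collects these statements, is theorem~\ref{Thm:main}.

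One might hope for more, namely that a single equivalence $R(X,\xi)\simeq R(X,\xi')$ forces $\xi_{(2)}$ and $\xi'_{(2)}$ to differ by a self-equivalence of $X$. We prove this in the stable range, and we show that it is false for a closed manifold of dimension $45$.

Section~\ref{sect:modules} turns a module with involution and a symmetric generator into a ring with a strict involution. The principle comes from \S3.1 of~\cite{CDH}. Our formula is a ring version of the usual strictification of a category with duality, as in~\cite{Dotto}.

Section~\ref{sect:involutions} defines $R(X,\xi)$, removes the odd primes, and makes the comparison with Kro's operads.

Section~\ref{sect:recover} recovers the fibration from the involution and proves the main theorem. The tool is the Segal conjecture for the group $C_2$ of order two.

Section~\ref{sect:example} contains the counterexample. The appendix states the results we quote.

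\section{Rings from modules with involution}\label{sect:modules}

An \textit{involution} on an orthogonal ring spectrum is an anti-automorphism $x\mapsto\bar x$ whose square is the identity. As in~\cite{Kro}, an \textit{equivalence} is a ring map which respects the involutions and is a $\pi_*$-isomorphism of underlying spectra. We write $R\simeq R'$ for a zigzag of equivalences. By taking level-wise homotopy pullbacks, any zigzag can be shortened to one of the form $R\leftarrow R''\rightarrow R'$.

\subsection{Adjoint pairs}

We write formulas using points, and suppress the isometries which permute indexing spaces.

\begin{Def}
A \textit{module with involution} over an orthogonal ring spectrum $A$ is a left $A$-module $E$ with a map of spectra $t:E\rightarrow E$, such that $t^2=\id$ and the action of $A$ commutes with its conjugate by $t$. We write $(a,b)e=a\,t(b\,t(e))$.

A \textit{triple} $T=(A,E,u)$ has in addition a point $u\in E(0)$ with $t(u)=u$, such that $a\mapsto au$ is a $\pi_*$-isomorphism $A\rightarrow E$. A map of triples is an \textit{equivalence} if it is a $\pi_*$-isomorphism on rings, and hence on modules.
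\end{Def}

A module with involution is the same as a module over the wreath product $A\wr C_2$. A ring $B$ with involution gives the triple $(B,B,1)$.

\begin{Constr}
Let $T=(A,E,u)$ be a triple. A point of $R(T)(V)$ is a tuple $(a,b,p)$, where $a,b\in A(V)$ and $p$ is a Moore path in $E(V)$ from $(a,1)u$ to $(1,b)u$. All tuples with $a=b=*$ and $p$ constant are identified with the base point. Isometries and assembly maps act pointwise. Put
\begin{align*}
(a,b,p)(a',b',p')&=\big(aa',\;b'b,\;(a,1)p'*(1,b')p\big)\quad,\\
\overline{(a,b,p)}&=(b,a,t\bar p)\quad.
\end{align*}
Here $*$ is concatenation, read from left to right, and $\bar p$ is the reversed path. The unit is $(1,1,u)$, with a path of length zero.
\end{Constr}

\begin{Prop}\label{Prop:strict}
\begin{itemize}
\item[i)] $R=R(T)$ is an orthogonal ring spectrum with involution, and $(a,b,p)\mapsto a$ is a $\pi_*$-isomorphism of rings $R\rightarrow A$.
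\item[ii)] There are natural equivalences of triples $T\leftarrow(R,\tilde R,1)\rightarrow(R,R,1)$.
\item[iii)] For a ring $B$ with involution there is a natural equivalence $B\rightarrow R(B,B,1)$.
\end{itemize}
Consequently $R(T)\simeq R(T')$ if and only if $T\simeq T'$.
\end{Prop}

\begin{proof}
Both bracketings of a product of three points have the path
\[
(aa',1)p''*(a,b'')p'*(1,b''b')p\quad.
\]
For $x=(a,b,p)$ and $y=(a',b',p')$, both $\overline{xy}$ and $\bar y\bar x$ are equal to
\[
\big(b'b,\;aa',\;(b',1)t\bar p*(1,a)t\bar p'\big)\quad.
\]
So $R$ is a ring with involution. Prolonging paths by constants and then rescaling shows that $R$ is level-equivalent to its subspectrum of paths of length one. This is the homotopy pullback of two $\pi_*$-isomorphisms $A\rightarrow E\leftarrow A$, and i) follows.

Let $|x|$ be the length of the path of $x$. Define $\tilde R$ in the same way as $R$, using pairs $(y,s)$ with $0\leq s\leq|y|$. Put $x(y,s)=(xy,s)$ and $t(y,s)=(\bar y,|y|-s)$. The conjugate action of $x$ sends $(y,s)$ to $(y\bar x,|x|+s)$, and commutes with the given one. Forgetting $s$ is a level-equivalence $\tilde R\rightarrow R$, and evaluating the path at time $s$ is a map $\tilde R\rightarrow E$. Both preserve the action, the involution and the generator. This proves ii).

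The map in iii) sends $x$ to $(x,\bar x,x)$, with a path of length zero. It is a section of the projection in i).
\end{proof}

\subsection{Derived maps}

The stable model structures on ring spectra and modules present the $\infty$-categories of $E_1$-rings and their modules, see~\cite{MMSS} and~\cite{HA}. We call the maps in these $\infty$-categories \textit{derived}. Outside of explicit point-set formulas, smash products and function spectra are derived, and group actions are taken up to underlying equivalence.

\begin{Lem}\label{Lem:derived}
Let $T=(A,E,u)$ and $T'=(A',E',u')$ be triples, and $f:A\rightarrow A'$ a derived equivalence of rings. A zigzag $T\simeq T'$ inducing $f$ exists if and only if there is a derived equivalence $E\rightarrow f^*E'$ of modules with involution which takes $u$ to $u'$ in $\pi_0(E')^{hC_2}$.
\end{Lem}

\begin{proof}
Necessity is clear. For the converse, represent $f$ by ring equivalences $A\leftarrow Q\rightarrow A'$ with $Q$ cofibrant, and restrict both modules to $Q$. Represent the module equivalence by $Q\wr C_2$-maps $E\rightarrow E''\leftarrow E'$ with $E''$ fibrant. Replace $E''$ by $F((EC_2)_+,E'')$, where $t$ acts by conjugation. The images of $u$ and $u'$ are now joined by a path $\omega$ in $E''(0)^{C_2}$. Evaluation at the two ends gives equivalences from $(Q,F(I_+,E''),\omega)$ to $(Q,E'',u)$ and to $(Q,E'',u')$.
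\end{proof}

\section{Involutions on $S[\Omega X]$}\label{sect:involutions}

Let $X$ be a connected based CW-complex. Let $\Gamma=\Omega X$ be a topological group model for its loop space which is a CW-complex, such as the realized Kan loop group. A \textit{stable spherical fibration} is a class $\xi\in[X,BG]$, where $G=GL_1(S)$. The homotopy groups of $BG$ are finite, so $BG\simeq BG_{(2)}\times BG[\frac12]$ as infinite loop spaces. We write $\xi_{(2)}$ for the first component of $\xi$. For finite $X$, it vanishes exactly when $\xi$ has odd order.

\subsection{The construction}

The class $\xi$ corresponds to a derived ring map $\epsilon_\xi:S[\Gamma]\rightarrow S$, and thus to a module. Represent this module by an orthogonal spectrum $W_\xi$ with $\Gamma$-action, and choose $w\in W_\xi(0)$ defining a $\pi_*$-isomorphism $S\rightarrow W_\xi$. For $\xi=0$ we take $W_0=S$.

\begin{Def}
Let $E_\xi=\Gamma_+\wedge W_\xi$, with $g(\gamma,v)=(g\gamma,v)$ and $t(\gamma,v)=(\gamma^{-1},\gamma v)$. Put
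\[
T(X,\xi)=\big(S[\Gamma],E_\xi,(1,w)\big)\quad\text{and}\quad R(X,\xi)=R(T(X,\xi))\quad.
\]
\end{Def}

We have $(g,h)(\gamma,v)=(g\gamma h^{-1},hv)$. So $E_\xi$ is induced from $W_\xi$ along the diagonal inclusion $\Gamma\times C_2\subset\Gamma\wr C_2$, where $C_2$ acts trivially on $W_\xi$. This is the twisted module of~\cite{CDH}. By proposition~\ref{Prop:strict}, $R(X,\xi)$ is equivalent as a ring to $S[\Omega X]$, and on homotopy groups its involution is $t$. It reverses a loop and transports the fiber along it.

\begin{Def}
A \textit{$\xi$-similitude} of $X$ in a triple $(A,E,u)$ is a derived ring map $f:S[\Gamma]\rightarrow A$ together with a derived $\Gamma\times C_2$-map $q:W_\xi\rightarrow E$ which takes $w$ to $u$ in $\pi_0E^{hC_2}$. Here $\Gamma$ acts diagonally on $E$ through $f$.
\end{Def}

This is a coherent form of the equation $f(g)\overline{f(g)}=\epsilon_\xi(g)$. There is a tautological $\xi$-similitude in $T(X,\xi)$. Similitudes can be pulled back along maps of spaces and pushed forward along maps of triples. They can also be multiplied: if $(f_i,q_i)$ is a $\xi_i$-similitude in $T_i$ for $i=1,2$, then $((f_1\wedge f_2)\Delta,\,q_1\wedge q_2)$ is a $(\xi_1+\xi_2)$-similitude in $T_1\wedge T_2$. Here $\Delta$ is the diagonal of $S[\Gamma]$.

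\begin{Lem}\label{Lem:recognize}
If $(f,q)$ is a $\xi$-similitude in $T$ and $f$ is an equivalence, then $T(X,\xi)\simeq T$ by a zigzag inducing $f$.
\end{Lem}

\begin{proof}
Since $E_\xi$ is induced, $q$ extends to a derived map $E_\xi\rightarrow f^*E$ of modules with involution. It preserves the generators, so it is an equivalence. Apply lemma~\ref{Lem:derived}.
\end{proof}

In particular, different choices of $W_\xi$ and $w$ give rings with involution which are equivalent over the identity of $S[\Gamma]$.

\subsection{The odd primes}

It is a familiar fact about Witt groups that twisting a duality by the square of a line changes nothing. Over the sphere spectrum the square carries an action of $C_2$ which need not be trivial. Away from $2$ it is trivial.

\begin{Prop}\label{Prop:odd}
If $\xi_{(2)}=\xi'_{(2)}$, then $R(X,\xi)\simeq R(X,\xi')$.
\end{Prop}

\begin{proof}
Write $\xi'-\xi=2\lambda$ with $\lambda_{(2)}=0$. Restricted along $\epsilon_\lambda$, the module of the unit triple $(S,S,1)$ becomes the $\Gamma\times C_2$-spectrum $W_\lambda\wedge W_\lambda$, where $C_2$ exchanges the factors. It is classified by the composite
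\[
X\times BC_2\rightarrow(BG\times BG)_{hC_2}\rightarrow BG
\]
of $(\lambda,\lambda)$ and the infinite loop structure map. This composite lands in $BG[\frac12]$. The projection $X\times BC_2\rightarrow X$ is a $\Z[\frac12]$-homology equivalence, so the composite factors through it up to homotopy. Hence there is a $\Gamma\times C_2$-equivalence $q:W_{2\lambda}\rightarrow W_\lambda\wedge W_\lambda$. After multiplying $q$ by a unit of $\pi_0S^{hC_2}$, the pair $(\epsilon_\lambda,q)$ is a $2\lambda$-similitude in the unit triple.

Its product with the tautological similitude is a $\xi'$-similitude in $T(X,\xi)$. The ring map is $\phi_\lambda=(\id\wedge\epsilon_\lambda)\Delta$, which has the inverse $\phi_{-\lambda}$. Apply lemma~\ref{Lem:recognize}.
\end{proof}

\subsection{Comparison with the operads $\mathcal D_n$}

Let $\xi$ be an $n$-plane bundle over a compact connected smooth manifold $M$. We recall section~4.3 of~\cite{Kro}, labelling letters by inputs instead of by output positions. Let $\Lambda$ be the monoid of piecewise smooth Moore loops, and $A=S[\Lambda]$. A connection gives a homomorphism\footnote{This is the convention of definition~4.3.1 in~\cite{Kro}, and the one which fits the composition formulas there. For an anti-homomorphism all orders of inputs below should be reversed.} $P:\Lambda\rightarrow GL(\R^n)$ with $P(\bar\gamma)=P(\gamma)^{-1}$.

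For a finite set $I$ of inputs, $\mathcal D_n(I)(V)=D(I;V)_+\wedge S^V$. A point of $D(I;V)$ is a linear order on $I$ together with a word in letters $(\phi,i)$, where $i\in I$ and $\phi:\R^n\rightarrow V$ is an isometric embedding. Each letter has square $1$, and letters with different inputs and orthogonal embeddings commute.

Suppose $y$ has the inputs $j_1<\cdots<j_k$. To form $x\circ_iy$, replace each letter $(\phi,i)$ of $x$ by $(\phi,j_1)\cdots(\phi,j_k)$, reversing this product if an odd number of letters with input $i$ stand to the right of the letter. Then multiply on the right by the word of $y$. In the order, $i$ is replaced by $j_1,\ldots,j_k$, reversed if $i$ occurs an odd number of times in $x$.

A word acts on $A$ from right to left. The letter $(\phi,i)$ applies $P$ of the current $i$'th loop in the subspace $\phi(\R^n)$, and reverses that loop. At the end the loops are concatenated in the given order.

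Recording the order and the parities gives a map from $\mathcal D_n$ to the operad $\mathcal H$ for rings with involution. Let $\mathcal P\rightarrow\mathcal D_n$ be the orbit cofibrant replacement of theorem~4.3.11 in~\cite{Kro}. Kro's ring is the bar construction $\Kro=B(\mathcal H,\mathcal P,A)$, and it comes with $\pi_*$-isomorphisms of rings
\[
A\leftarrow B(\mathcal P,\mathcal P,A)\rightarrow\Kro\quad.
\]

\begin{Prop}\label{Prop:compare}
$\Kro\simeq R(M,\xi)$, by a zigzag inducing the identity of $S[\Omega M]$.
\end{Prop}

\begin{proof}
Define a triple $T_\Lambda=(A,E_\Lambda,u)$ by
\[
E_\Lambda(V)=\Omega^n(\Lambda_+\wedge S^n\wedge S^V)\quad,\quad t(\gamma,v,v')=(\bar\gamma,P(\gamma)v,v')\quad,
\]
with $u$ adjoint to $v\mapsto(1,v)$. We connect it to both sides.

\paragraph{The geometric side:}
Take $W_\xi(V)=\Omega^n(S^n\wedge S^V)$, with $\Lambda$ acting on $S^n$ through $P$. Let $\Pi$ be the contractible $\Lambda$-space of piecewise smooth Moore paths starting at the base point. The map $\Pi_+\wedge W_\xi\rightarrow E_\Lambda$ sending $(e,v)$ to $(e\bar e,v)$ is $\Lambda\times C_2$-equivariant, because $P(e\bar e)=1$. It defines a $\xi$-similitude, and lemma~\ref{Lem:recognize} gives $T(M,\xi)\simeq T_\Lambda$.

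\paragraph{A right module:}
Put $\mathcal E(I)(V)=D(I;\R^n\oplus V)_+\wedge S^V$. The operations $\circ_i$ make $\mathcal E$ a right $\mathcal D_n$-module. For $y\in\mathcal D_n(J)$ and $x\in\mathcal E(I)$, the multiplication in $\mathcal D_n(2)$ gives a point $y\cdot x$ of $\mathcal E(J\amalg I)$. Its order is $J<I$, and its word is $yx$.

Let $\phi_0$ be the inclusion of the summand $\R^n$. If $x$ has the order $i_1<\cdots<i_k$, put $c_x=(\phi_0,i_1)\cdots(\phi_0,i_k)$. Let $t(x)$ have the reversed order and the word $c_xx$. Since $c_{t(x)}=c_x^{-1}$, we have $t^2=\id$. Composition with $y$ at $i$ turns $c_x$ into $c_{x\circ_iy}$, so $t$ is a map of right modules.

The point $t(y\cdot t(x))$ has the order $I<J^{\mathrm{op}}$ and the word
\[
c_yc_x^{-1}yc_xx=c_yyx\quad.
\]
The letters of a further factor $y'$ commute with those of $c_yy$. So left multiplication commutes with its conjugate by $t$.

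\paragraph{The bar construction:}
For a spectrum $Y$ under $S$, let $\mathcal PY$, $\mathcal EY$ and $\mathcal HY$ be the coends over injections of definition~4.2.1 in~\cite{Kro}. We have shown that $\mathcal EY$ is a module with involution over $\mathcal PY$. The point $u$ of arity zero is fixed by $t$.

The map $\mathcal P(j)\rightarrow\mathcal E(j)$ is the smash product of a $\pi_*$-isomorphism with $(\Sigma_j)_+$. Indeed, $\mathcal P(j)\rightarrow\mathcal D_n(j)$ has this form, and the $n$-fold suspension of $\mathcal D_n(j)\rightarrow\mathcal E(j)$ is the standard $\pi_*$-isomorphism from the suspension of an orthogonal spectrum to its shift.

Take $Y=\mathcal P^qA$. Then $S\rightarrow Y$ is an orbit q-cofibration, and the arity filtration of $\mathcal EY$ consists of h-cofibrations with quotients $\mathcal E(j)\wedge_{\Sigma_j}(Y/S)^{\wedge j}$. The same holds for $\mathcal PY$. Smashing with an orbit cofibrant spectrum preserves $\pi_*$-isomorphisms. For these facts see 3.11.1--3.11.2 and the proofs of 4.2.8--4.2.11 in~\cite{Kro}. So $\mathcal PY\rightarrow\mathcal EY$ is a $\pi_*$-isomorphism, and $[q]\mapsto(\mathcal P\mathcal P^qA,\mathcal E\mathcal P^qA,u)$ is a simplicial triple.

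The action of words on $A$ at level $\R^n\oplus V$ maps this simplicial triple to the constant one $T_\Lambda$. This map respects $t$: if $x$ produces the loops $\delta_1,\ldots,\delta_k$ in this order, then $c_x$ reverses each of them and applies $P(\delta_1)\cdots P(\delta_k)=P(\delta_1\cdots\delta_k)$. Recording orders and parities gives a second map, to $[q]\mapsto(\mathcal H\mathcal P^qA,\mathcal H\mathcal P^qA,1)$.

Apply the lax symmetric monoidal replacement functor of theorem~3.9.1 in~\cite{Kro} in each degree of our simplicial triple. This makes the degeneracies cofibrations, so realization preserves $\pi_*$-isomorphisms by proposition~2.5.3 there. The realization is therefore a triple with equivalences to both $T_\Lambda$ and $(\Kro,\Kro,1)$. Proposition~\ref{Prop:strict} finishes the proof.
\end{proof}

\section{Recovering the spherical fibration}\label{sect:recover}

An equivalence of rings with involution may induce any automorphism of $S[\Omega X]$. We therefore need invariants which make no use of the group $\Omega X$ inside the ring.

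Write $\hat Y$ for the $2$-completion of a spectrum $Y$. For a ring spectrum $A$, let $\mathcal L(A)$ be the set of equivalence classes of left $A$-modules with underlying spectrum $\hat S$. Thus $\mathcal L(S[\Gamma])=[X,BGL_1(\hat S)]$. This is an abelian group, but a ring automorphism has no evident reason to preserve its addition or its zero. Let $\hat\xi$ be the class of $\hat W_\xi$. Since $BG_{(2)}$ is the covering space of $BGL_1(\hat S)$ which corresponds to $\{\pm1\}\subset\Z_2^\times$, we have $\hat\xi=\hat\xi'$ if and only if $\xi_{(2)}=\xi'_{(2)}$.

\subsection{The Tate construction}

\begin{Prop}\label{Prop:untwisted}
If $R(X,\xi)\simeq R(X',0)$ for some $X'$, then $\xi_{(2)}=0$.
\end{Prop}

\begin{proof}
The triple $T(X',0)$ maps to the unit triple. Hence there is a $\xi$-similitude of $X$ in $(S,S,1)$. Its ring map is $\epsilon_\lambda$ for some $\lambda$, and its second component is a $\Gamma\times C_2$-equivalence
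\[
W_\xi\simeq W_\lambda\wedge W_\lambda\quad.
\]
Forgetting $C_2$ gives $\xi=2\lambda$. Applying $(-)^{tC_2}$ and theorem~\ref{Thm:segal} gives $\hat\xi=\hat\lambda$. So $\hat\lambda=0$ and $\hat\xi=0$.
\end{proof}

For any triple $(A,E,u)$, the spectrum $E^{tC_2}$ is a module over $(A\wedge A)^{tC_2}$, and hence over $A$ through the Tate diagonal. This $A$-module is an invariant of the triple. The map in the next lemma is the one which defines the visible theories of~\cite{WW} and~\cite{CDH}.

\begin{Lem}\label{Lem:tate}
If $X$ is finite dimensional, then $W_\xi\rightarrow E_\xi^{hC_2}\rightarrow E_\xi^{tC_2}$ is $S[\Gamma]$-linear and is a $2$-completion.
\end{Lem}

\begin{proof}
By theorem~\ref{Thm:segal}, the module structure on $E_\xi^{tC_2}$ comes from the diagonal action of $\Gamma$. This gives linearity. The inclusion $W_\xi\rightarrow E_\xi$ can be written as the map
\[
\big(S[\Gamma]\wedge W_\xi\big)_{h\Gamma}\rightarrow\big(S[\Gamma\times\Gamma]\wedge W_\xi\big)_{h\Gamma}
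\]
induced by the diagonal, where $C_2$ exchanges the two copies of $\Gamma$. These homotopy orbits are homotopy colimits over $X$, and we filter them by the skeleta of $X$. The filtration is finite, so it is enough to treat one quotient. Up to suspension this is
\[
\bigvee_\alpha S[\Gamma]\rightarrow\bigvee_\alpha S[\Gamma\times\Gamma]\quad,
\]
where $\alpha$ runs through the cells of one dimension. Let $Y$ be the source. The $C_2$-spectrum $Y\wedge Y$ is the wedge of the target and of the summands indexed by pairs of distinct cells. The latter form an induced $C_2$-spectrum, whose Tate construction vanishes. So the map in question is the Tate diagonal of $Y$, which is a $2$-completion.
\end{proof}

For a finite Poincar\'e complex $X$, let $\tau_X$ be the negative of its Spivak fibration. For a closed smooth manifold this is the class of the tangent bundle.

\begin{Prop}\label{Prop:invariants}
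Let $X$ and $X'$ be finite dimensional, and let $f:S[\Omega X]\rightarrow S[\Omega X']$ be induced by a zigzag $R(X,\xi)\simeq R(X',\xi')$. The bijection $f^*:\mathcal L(S[\Omega X'])\rightarrow\mathcal L(S[\Omega X])$ satisfies:
\begin{itemize}
\item[i)] $f^*\hat\xi'=\hat\xi$ and $f^*0=0$.
\item[ii)] If $X$ and $X'$ are finite Poincar\'e complexes, then $f^*(k\hat\tau_{X'})=k\hat\tau_X$ for all $k\in\Z$.
\end{itemize}
Moreover, the Thom spectra of $\xi$ and $\xi'$ are equivalent after $2$-completion.
\end{Prop}

\begin{proof}
By proposition~\ref{Prop:strict} we have $E_\xi\simeq f^*E_{\xi'}$, so lemma~\ref{Lem:tate} gives $f^*\hat\xi'=\hat\xi$.

For a left $A$-module $N$, let $N^\vee=F(N,\hat S)$, a right module. A triple $(A,E,u)$ determines the operation $N\mapsto N^\vee\wedge_AE$ on $\mathcal L(A)$, where the result is a module through the conjugate action. For $T(X,\xi)$, the formula for $E_\xi$ shows that this operation is $\lambda\mapsto\hat\xi-\lambda$. It commutes with $f^*$. Applying it to $\hat\xi'$ gives $f^*0=0$.

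The Thom spectrum of $\xi$ is $S\wedge_{S[\Gamma]}W_\xi$. Its completion depends only on the ring and the two classes $0$ and $\hat\xi$, which proves the last statement.

For ii), consider the right module $F_A(N,\hat A)$, which depends only on $A$ and $N$. For $A=S[\Gamma]$ it is the completion of $(N^\vee\wedge\Gamma_+)^{h\Gamma}$. The shear map $(n,g)\mapsto(g^{-1}n,g)$ identifies it with the completion of $N^\vee\wedge S[\Gamma]^{h\Gamma}$, with the diagonal action. By theorem~\ref{Thm:klein}, the operation $N\mapsto F_A(N,\hat A)^\vee$, shifted to degree zero, is therefore the bijection $\lambda\mapsto\lambda+\hat\tau_X$. It commutes with $f^*$. Apply its $k$'th power to $f^*0=0$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{Thm:main}
Let $\xi$ and $\xi'$ be stable spherical fibrations over a connected CW-complex $X$. Then $R(X,\xi)$ is an orthogonal ring spectrum with involution, equivalent as a ring to $S[\Omega X]$. For a vector bundle over a compact smooth manifold it is equivalent to Kro's ring with involution. Furthermore:
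\begin{itemize}
\item[i)] There is a zigzag $R(X,\xi)\simeq R(X,\xi')$ which induces the identity of $S[\Omega X]$, in the homotopy category of ring spectra, if and only if $\xi=\xi'$.
\item[ii)] The following are equivalent:
\begin{itemize}
\item[a)] $\xi_{(2)}=\xi'_{(2)}$.
\item[b)] $R(X,\xi+\zeta)\simeq R(X,\xi'+\zeta)$ for all $\zeta\in[X,BG]$.
\item[c)] $R(X,\xi-\xi')\simeq R(X,0)$.
\item[d)] $R(N,r^*\xi)\simeq R(N,r^*\xi')$ for all maps $r:N\rightarrow X$ from connected finite Poincar\'e complexes.
\end{itemize}
If $\xi'$ comes from a vector bundle, closed smooth manifolds suffice in d).
\item[iii)] If $X$ is a finite Poincar\'e complex and $k\in\Z$, then $R(X,\xi)\simeq R(X,k\tau_X)$ if and only if $\xi-k\tau_X$ has odd order.
\item[iv)] If $X$ is $(c-1)$-connected and $\dim X\leq2c-2$, where $c\geq2$, then $R(X,\xi)\simeq R(X,\xi')$ if and only if $\xi_{(2)}=g^*\xi'_{(2)}$ for a self-equivalence $g$ of $X$.
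\end{itemize}
\end{Thm}

\begin{proof}
The opening statements are propositions~\ref{Prop:strict} and~\ref{Prop:compare}. In i), sufficiency follows from lemma~\ref{Lem:recognize}. Necessity holds because $W_\xi$ is recovered as $S\wedge_{S[\Gamma]}E_\xi$, with the conjugate action. Part iii) follows from propositions~\ref{Prop:odd} and~\ref{Prop:invariants}.

\paragraph{Part ii):}
By proposition~\ref{Prop:odd}, a) implies b) and d). Taking $\zeta=-\xi'$ shows that b) implies c). By proposition~\ref{Prop:untwisted}, c) implies a).

Assume d). As the homotopy groups of $BG_{(2)}$ are finite, a) can be checked on finite subcomplexes, see~\cite{Sullivan}. So let $X$ be a finite polyhedron. The double $N_0$ of a regular neighborhood of $X$ in Euclidean space is a closed stably parallelizable manifold which retracts onto $X$. Choose a spherical fibration $N\rightarrow N_0$, with connected fiber and a section, in the stable class pulled back from $\xi'$. If $\xi'$ comes from a vector bundle, choose a linear sphere bundle. The composite $r:N\rightarrow X$ has a section, and $\tau_N=r^*\xi'$ by lemma~\ref{Lem:spivak}. Part iii) gives $r^*\xi_{(2)}=r^*\xi'_{(2)}$, and restriction along the section gives a).

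\paragraph{Part iv):}
Sufficiency follows from lemma~\ref{Lem:recognize} and proposition~\ref{Prop:odd}. Conversely, let $f$ be the automorphism of $S[\Gamma]$ induced by a zigzag. We have $\epsilon_0f\simeq\epsilon_\lambda$ for some $\lambda$, and $\hat\lambda=0$ by proposition~\ref{Prop:invariants}. So $f'=f\phi_{-\lambda}$ preserves the augmentation $\epsilon_0$, and it still takes $\hat\xi'$ to $\hat\xi$. It is given by a based map from $X$ to the homotopy fiber $F$ of $BGL_1(S[\Gamma])\rightarrow BG$.

The canonical map $X\rightarrow F$ loops to the stabilization $\Gamma\rightarrow\Omega^\infty\Sigma^\infty\Gamma$. This is $(2c-3)$-connected by Freudenthal's theorem, so $X\rightarrow F$ is $(2c-2)$-connected. Hence $f'\simeq S[\Omega g]$ for a map $g:X\rightarrow X$. Then $\Omega g$ is a homology equivalence of connected $H$-spaces, so $g$ is an equivalence, and $g^*\hat\xi'=\hat\xi$.
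\end{proof}

Let $J(M)$ denote the image of $\widetilde{KO}(M)$ in $[M,BG]$. Parts i) and ii) give:

\begin{Cor}
Conjecture~4.3.27 in~\cite{Kro} is true. For a compact connected smooth manifold $M$, the equivalence class of Kro's ring with involution depends only on the image of $\xi$ in $J(M)_{(2)}$, and it factors through no proper quotient of this group.
\end{Cor}

\begin{Exa}
The group $\widetilde{KO}(\R P^{2m})\cong J(\R P^{2m})$ is a cyclic $2$-group, see~\cite{Adams}, and the tangent bundle generates it. By iii), different stable bundles over $\R P^{2m}$ give inequivalent rings with involution.
\end{Exa}

\begin{Exa}
We have $J(S^4)=\Z/24$. By iv) these classes give exactly five rings with involution, represented by $0,1,2,3,4$. The involution on homotopy groups does not separate the classes $0$, $2$ and $4$. Indeed, if $C_2$ is ignored, the proof of proposition~\ref{Prop:odd} gives an equivalence of bimodules $E_{2\lambda}\simeq\phi_\lambda^*E_0$ preserving $u$ for every $\lambda$. And on homotopy groups the involution is determined by $(a,1)u=(1,\bar a)u$.
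\end{Exa}

\section{A counterexample outside the stable range}\label{sect:example}

We now show that part iv) of the main theorem fails without a hypothesis on $X$, even if $2$-local self-equivalences are allowed.

\begin{Thm}\label{Thm:example}
There are vector bundles $\xi$ and $\xi'$ over a closed $4$-connected smooth $45$-manifold $M$ such that $R(M,\xi)\simeq R(M,\xi')$, but no self-map of $M_{(2)}$ pulls $\xi_{(2)}$ back to $\xi'_{(2)}$.
\end{Thm}

We will build a non-trivial $S^5$-fibration over $S^{20}$ which the ring with involution cannot distinguish from a product. Homotopy classes are named as in~\cite{Toda}, and the facts we use about them are in proposition~\ref{Prop:toda}.

Let $(A,E,u)=T(S^5,0)$. By James' theorem $A\simeq\bigvee_{k\geq0}S^{4k}$ is the free ring spectrum on a class $x\in\pi_4A$. The group $GL_1A$ acts diagonally on $E$. Put
\[
U=\big(\Omega^\infty E^{hC_2}\big)_{hGL_1A}\quad,
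\]
with base point $u$. A based map $X\rightarrow U$ consists of a derived ring map $S[\Omega X]\rightarrow A$ and a homotopy fixed point of $\Omega X\times C_2$ in $E$ which extends $u$. So it gives a $0$-similitude of $X$ in $T(S^5,0)$. The tautological similitude comes from a map $\kappa:S^5\rightarrow U$. Let $\kappa_0:S^5\rightarrow BGL_1A$ be its projection.

\begin{Lem}\label{Lem:chi}
There is a class $\chi_1\in\pi_9(\Map(S^5,S^5),\id)$ which evaluates to $\nu_5\eta_8\in\pi_9S^5$ and maps to zero in $\pi_9(\Map(S^5,BGL_1A),\kappa_0)$.
\end{Lem}

\begin{proof}
The loop space of $F=\Map(S^5,BGL_1A)$ at $\kappa_0$ is the space of automorphisms of the $A$-bimodule $A$. Since $A$ is free on $x$, the endomorphism spectrum of this bimodule is the fiber of the commutator $[x,-]:A\rightarrow\Sigma^{-4}A$. On the summand $S^{4k}$ the commutator is the difference of two maps of degree one into the same sphere. So it is null, and the looped evaluation $\Omega F\rightarrow GL_1A$ has a section on identity components. For $i\geq2$ we get splittings
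\[
\pi_iF\cong\pi_{i+4}A\oplus\pi_{i-1}A\quad,
\]
compatible with composition with $\eta$. The first summand comes from the based maps, and the second coordinate is evaluation.

Since $\pi_7SO(5)\cong\Z$, the class $\nu_5$ lifts to $\tilde\nu$ in the finite group $\pi_8SO(6)$. Its image in $\pi_8F$ is $(z,\nu x)$, where $z$ is a torsion element of
\[
\pi_{12}A=\pi_{12}S\oplus(\pi_8S)x\oplus(\pi_4S)x^2\oplus\Z x^3\quad.
\]
Thus $z=\delta x$ with $\delta\in\pi_8S$, and $\tilde\nu\eta_8$ maps to $(\eta\delta x,0)$. Choose $\beta\in\pi_{13}S^4$ which stabilizes to $\eta\delta$. Then $\Sigma\beta\in\pi_{14}S^5\cong\pi_9\Map_*(S^5,S^5)$ also maps to $(\eta\delta x,0)$, and it evaluates to zero. Put $\chi_1=\tilde\nu\eta_8-\Sigma\beta$.
\end{proof}

We now prove theorem~\ref{Thm:example}.

\begin{proof}
The class $\sigma_9\nu_{16}\in\pi_{19}S^9$ is stably trivial. So composition with it is zero on the homotopy groups of any infinite loop space, at any base point. Let $N\rightarrow S^{20}$ be the $S^5$-fibration with clutching class $\chi=\chi_1\sigma_9\nu_{16}$.

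\paragraph{The manifold:}
The image of $\chi$ in $\pi_{19}G$ is zero. By lemma~\ref{Lem:spivak} and theorem~\ref{Thm:surgery}, $N$ is homotopy equivalent to a closed smooth $25$-manifold, by which we replace it. Put $M=N\times S^{20}$ and $Z=S^{20}\times S^{20}$, and let $p:M\rightarrow Z$ be the projection. Let $\zeta_1$ and $\zeta_2$ be the pullbacks of a generator $\zeta_0$ of $\widetilde{KO}(S^{20})$ from the two factors of $Z$. Put $\xi=p^*\zeta_1$ and $\xi'=p^*\zeta_2$.

\paragraph{No self-map relates the bundles:}
The connecting map $\pi_{20}S^{20}\rightarrow\pi_{19}S^5$ of the fibration takes a generator to $\nu_5\eta_8\sigma_9\nu_{16}$, which has order two. So every map $S^{20}\rightarrow M_{(2)}$ has degree in $2\Z_{(2)}$ over the first factor of $Z$, and it pulls $\xi_{(2)}$ back to an even multiple of $(\zeta_0)_{(2)}$. On the second factor of $M$, the class $\xi'_{(2)}$ restricts to $(\zeta_0)_{(2)}$. This has order $8$, since $J(S^{20})=\Z/264$ by~\cite{Adams}. Hence $\xi'_{(2)}$ is not a pullback of $\xi_{(2)}$.

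\paragraph{The rings with involution are equivalent:}
The fiber of $\Map(S^5,U)\rightarrow\Map(S^5,BGL_1A)$ over $\kappa_0$ is the space of sections of a local system of spectra, so it is an infinite loop space. By lemma~\ref{Lem:chi}, the class $\kappa_*\chi_1$ comes from this fiber. Therefore $\kappa_*\chi=0$, and $\kappa$ extends over $N\simeq S^5\cup_\chi(D^{20}\times S^5)$. The composite $M\rightarrow N\rightarrow U$ gives a $0$-similitude of $M$ in $T(S^5,0)$.

Let $\zeta$ be any bundle over $Z$. Multiplying with the pullback of the tautological $\zeta$-similitude, we get a $p^*\zeta$-similitude of $M$ in
\[
T(S^5,0)\wedge T(Z,\zeta)=T(S^5\times Z,\zeta)\quad.
\]
We claim that its ring map $f$ is an equivalence. Let $B\rightarrow B'$ be the map of integral chain algebras obtained by smashing $f$ with $H\Z$. Both are connective with $\pi_0=\Z$, and so they are uniquely augmented. On $\operatorname{Ext}(\Z,\Z)$ we get a ring map $H^*(S^5\times Z)\rightarrow H^*(M)$. It is $p^*$ on $H^*(Z)$. It is an isomorphism in degree $5$, as one sees by restriction to the fiber $S^5$. By the Leray--Hirsch theorem it is an isomorphism. The homology groups are finitely generated, so $\Z\otimes_B\Z\rightarrow\Z\otimes_{B'}\Z$ is an equivalence.

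The functors $-\otimes_{B'}\Z$ and $\Z\otimes_B-$ detect equivalences between bounded below modules, because they preserve the lowest homology group. The first shows that $\Z\otimes_BB'\rightarrow\Z$ is an equivalence, and then the second shows that $B\rightarrow B'$ is one. The claim follows from the Hurewicz theorem.

Lemma~\ref{Lem:recognize} now gives $R(M,p^*\zeta)\simeq R(S^5\times Z,\zeta)$. Exchanging the two factors of $Z$ exchanges $\zeta_1$ and $\zeta_2$. Hence $R(M,\xi)\simeq R(M,\xi')$.
\end{proof}

\appendix
\section{Useful results}

The following form of the Segal conjecture is due to Lin~\cite{Lin} for $Y=S$, and to Lun\o e-Nielsen and Rognes~\cite{LR} for $Y$ of finite type. For the statement as given see theorem~III.1.7, proposition~III.3.1 and the proof of lemma~IV.3.1 in~\cite{NS}.

\begin{Thm}\label{Thm:segal}
The Tate diagonal $Y\rightarrow(Y\wedge Y)^{tC_2}$ is a lax symmetric monoidal natural transformation. It is a $2$-completion when $Y$ is bounded below. On suspension spectra it agrees, multiplicatively, with the diagonal of spaces followed by the map from homotopy fixed points to the Tate construction.
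\end{Thm}

The next result is due to Klein~\cite{Klein}.

\begin{Thm}\label{Thm:klein}
If $B\Gamma$ is a finite Poincar\'e complex of dimension $d$, then $S[\Gamma]^{h\Gamma}\simeq S^{-d}$, and the remaining action of $\Gamma$ on this sphere classifies the Spivak fibration.
\end{Thm}

\begin{Lem}\label{Lem:spivak}
If $p:N\rightarrow N_0$ is a spherical fibration of stable class $\zeta$ over a closed smooth manifold, then $N$ is a finite Poincar\'e complex up to homotopy, and $\tau_N=p^*(\tau_{N_0}+\zeta)$.
\end{Lem}

\begin{proof}
Base and fiber are finite, hence so is $N$. Let $C$ be the mapping cylinder of $p$. By the Thom isomorphism $(C,N)$ is a Poincar\'e pair. Up to suspension, the relative Thom spectrum of $-\tau_{N_0}-\zeta$ over it is the Thom spectrum of the normal bundle of $N_0$, whose top class is spherical. This characterizes the Spivak fibration of the pair, see~\cite{Wall}. Now restrict to the boundary.
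\end{proof}

We also use the theorem of Browder and Novikov, see~\cite{Browder}.

\begin{Thm}\label{Thm:surgery}
A simply connected finite Poincar\'e complex of odd dimension at least $5$, whose Spivak fibration comes from a vector bundle, is homotopy equivalent to a closed smooth manifold.
\end{Thm}

\begin{Prop}\label{Prop:toda}
In the stable stems, $\pi_4S=\pi_{12}S=0$ and $\sigma\nu=0$. The stabilization $\pi_{13}S^4\rightarrow\pi_9S$ is onto. The class $\nu_5\eta_8\sigma_9\nu_{16}\in\pi_{19}S^5$ has order two.
\end{Prop}

\begin{proof}
The first two sentences are contained in chapters~V and~VII of~\cite{Toda}, together with the odd-primary calculations there; for the surjectivity see theorem~7.2. By (7.4) and (7.12) in~\cite{Toda},
\[
\eta_8\sigma_9=\Sigma\sigma'\circ\eta_{15}+\bar\nu_8+\varepsilon_8\quad\text{and}\quad\varepsilon_8\nu_{16}=2\nu_8\bar\nu_{11}=0\quad.
\]
Also $\eta_{15}\nu_{16}=0$. So our class equals $\nu_5\bar\nu_8\nu_{16}$, which generates a summand $\Z/2$ of $\pi_{19}S^5$ by theorem~10.3 there.
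\end{proof}

\begin{thebibliography}{MMSS01}

\bibitem[Ada65]{Adams} J.~F. Adams, \emph{On the groups $J(X)$, II and IV}, Topology \textbf{3} (1965), 137--171, and \textbf{5} (1966), 21--71.

\bibitem[Bro72]{Browder} W.~Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem[CDH+23]{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023); arXiv:2009.07223.

\bibitem[Dot12]{Dotto} E.~Dotto, \emph{Stable real K-theory and real topological Hochschild homology}, thesis, arXiv:1212.4310.

\bibitem[Kle01]{Klein} J.~R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem[Kro05]{Kro} T.~A. Kro, \emph{Involutions on $S[\Omega M]$}, thesis, arXiv:math/0510221.

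\bibitem[Lin80]{Lin} W.~H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem[LNR12]{LR} S.~Lun\o e-Nielsen and J.~Rognes, \emph{The topological Singer construction}, Doc. Math. \textbf{17} (2012), 861--909.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MMSS01]{MMSS} M.~A. Mandell, J.~P. May, S.~Schwede and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. \textbf{82} (2001), 441--512.

\bibitem[NS18]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Sul74]{Sullivan} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem[Tod62]{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton, 1962.

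\bibitem[Vog85]{Vogell} W.~Vogell, \emph{The involution in the algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 277--317.

\bibitem[Wal67]{Wall} C.~T.~C. Wall, \emph{Poincar\'e complexes I}, Ann. of Math. \textbf{86} (1967), 213--245.

\bibitem[WW14]{WW} M.~S. Weiss and E.~B. Williams, \emph{Automorphisms of manifolds and algebraic $K$-theory: Part III}, Mem. Amer. Math. Soc. \textbf{231} (2014); arXiv:1308.4047.

\end{thebibliography}

\end{document}
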